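\documentclass[10pt,amsmath,amssymb,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact vacuum, localization and dimensional reduction in polymer quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polymer quantization introduces a length scale $\ell$ through the configuration space of a field. Using a Gaussian approximate vacuum, Arzano and Letizia found that this scale barely affects localization and produces no dimensional reduction. They asked for a vacuum annihilated by the polymer destruction operators. We construct this state on any graph with $N$ points, show that it is the only one independent of the positions of the points, and obtain the one-particle energy in closed form. Localizing a particle within a small distance $\delta x$ then costs an energy proportional to $\ell/(N\delta x^2)$. In four space-time dimensions we prove that the spectral dimension crosses the value $4$ exactly once and tends to its infimum $5/2$ in the ultraviolet, while its superdiffusive peak grows as $3\log N$. Dimensional reduction persists for every even, homogeneous product vacuum whose residual energy per mode has upper limit below $1/\ell$ at high momentum, and this threshold is optimal. The Gaussian vacuum itself meets the condition once it is normalized on a fixed lattice of field values.
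\end{abstract}

\maketitle

\section{Introduction}
Many approaches to quantum gravity suggest that the dimension of space-time depends on the scale at which it is probed. The usual diagnostic is the {\it spectral dimension}, read off from the return probability of a fictitious diffusion process. In causal dynamical triangulations, in Ho\v{r}ava--Lifshitz gravity and in several other scenarios it falls below four at short distances \cite{AJL,Horava,Carlip}.

Polymer quantization, modelled on loop quantum gravity \cite{AFW}, is a good test of how general this behaviour is, because it leaves space smooth and makes the values of the field discrete. Husain and Kreienbuehl \cite{HK} defined polymer creation and annihilation operators on a graph with $N$ points. They postulated a Gaussian vacuum, cautioning that it need not be the ground state at high frequency. In this framework Arzano and Letizia \cite{AL} found that a packet of width $\sigma$ has energy of order $1/\sigma$, as in ordinary field theory. They also found numerically that the spectral dimension rises from $4$ to about $4.3$ near the polymer scale and returns to $4$ in the ultraviolet (UV). The Gaussian state, however, is not annihilated by the destruction operators, and they left open the problem of finding one that is.

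A parallel line of work points the other way. Hossain, Husain and Seahra \cite{HHS} quantized each Fourier mode as a single polymer oscillator, which corresponds to $N=1$, and found from the asymptotics of Mathieu functions that the energy gaps grow as $k^2$. Husain, Seahra and Webster \cite{HSW} deduced a {\it thermodynamic} dimension $5/2$ at high temperature. The same number follows on inserting $z=2$ in the formula $1+3/z$ for the UV spectral dimension of a dispersion relation $E\sim k^z$ \cite{Horava,SVW}. Between the asymptotic regimes this model has been studied numerically \cite{HSW,HS}. The value $5/2$ is thus anticipated for one oscillator per mode. To our knowledge, the theory on a general graph has not been treated beyond the Gaussian vacuum, and the conflict with \cite{AL} has not been resolved.

In this work we solve the vacuum problem posed in \cite{AL} and derive its consequences analytically, for every graph and at every scale. The one-particle energy is an explicit combination of Bessel functions. On large graphs it develops a plateau at $1/\ell$, absent from the earlier treatments, which makes the superdiffusive peak grow without bound with $N$. Dimensional reduction occurs on every graph, and we give a sharp condition on the vacuum that guarantees it. This condition traces the opposite conclusion of \cite{AL} to an exchange of limits.

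The paper is organized as follows. Section II recalls the polymer Fock operators. In Section III we construct the vacuum, compute the dispersion relation and show that a true Fock structure emerges on large graphs. Section IV deals with localized states. In Section V we determine the running of the spectral dimension and test its UV value against changes of vacuum and of the definition of the heat trace. We close with a discussion.

\section{The setting: polymer modes on a graph}
We consider a massless scalar field in $d$ spatial dimensions and follow \cite{HK,AL}. A graph is a set of points $\vec x_1,\dots,\vec x_N$ in a volume $V$. Each point carries the polymer Hilbert space, with an orthonormal basis $|n\rangle$ labelled by all {\it real} $n$. The field acts as $\Phi=(\lambda/V)n$, the shift as $U|n\rangle=|n-1\rangle$, and the momentum is $\pi=(U-U^\dagger)/2i\lambda$.

These operators preserve each sector $n\in\delta+\mathbb Z$, $0\le\delta<1$. Writing $|n\rangle$ as $e^{-in\theta}$, a sector becomes the space of functions with
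\be\label{sector}
\psi(\theta+2\pi)=e^{-2\pi i\delta}\psi(\theta)\,,
\ee
with measure $d\theta/2\pi$, on which $n=i\partial_\theta$ and $U=e^{i\theta}$.

For a mode of frequency $\omega=|\vec k|>0$ we set
\be
\ell=\frac{\lambda^2}{V}\,,\qquad \gamma=\ell\omega\,,\qquad \kappa=\frac2\gamma\,,\qquad e_j=e^{i\vec k\cdot\vec x_j}\,.
\ee
The annihilation operator of \cite{HK} at $t=0$ is $A=i\sqrt{V/2\omega N}\sum_j\bar e_j(\pi_j-i\omega\Phi_j)$, that is
\be\label{A}
A=\frac1{\sqrt N}\sum_{j=1}^N\bar e_j\,a_j\,,\qquad a=\frac{\gamma n+i\sin\theta}{\sqrt{2\gamma}}=\frac{i}{\sqrt{2\gamma}}\,(\gamma\partial_\theta+\sin\theta)\,.
\ee
Since $[a,a^\dagger]=\cos\theta$, we have
\be\label{comm}
[A,A^\dagger]=C\equiv\frac1N\sum_j\cos\theta_j\,.
\ee
We will also use the form
\be\label{XS}
\sqrt{2\gamma}\,A=\gamma X+iS\,,\qquad X=\frac1{\sqrt N}\sum_j\bar e_jn_j\,,\qquad S=\frac1{\sqrt N}\sum_j\bar e_j\sin\theta_j\,,
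\ee
where $X$ is diagonal in the field basis and $\|S\|\le\sqrt N$.

In \cite{HK,AL} the full vacuum is a tensor product over modes of states on the graph. Accordingly each mode has its own copy of the graph Hilbert space, and $H=\sum_{\vec k}H_{\vec k}$ with
\be\label{H}
H_{\vec k}=\omega\,\big(A^\dagger A+\eta\,C\big)\,.
\ee
The Hamiltonian of \cite{HK,AL} has $\eta=1/2$, and $\eta=0$ is its normal ordered version. We treat the two together. As in \cite{AL}, sums over momenta are replaced by integrals at fixed $\ell$.

\section{Exact vacuum and polymer particles}

\subsection{The vacuum state}
The Gaussian vacuum depends on the frequency but not on where the points of the graph are placed. We look for a state $\Psi$ with the same property, in the domain of all the $n_j$, such that $A\Psi=0$.

Moving $\vec x_j$ by half a wavelength reverses the sign of one term in (\ref{A}). Hence $a_j\Psi=0$ for every $j$. In each sector the equation $a\psi=0$ reads $\gamma\psi'=-\sin\theta\,\psi$, with solution $e^{\cos\theta/\gamma}$. This function is periodic, so (\ref{sector}) allows it only for $\delta=0$. The kernel of $a$ in the whole polymer Hilbert space is therefore one-dimensional. We conclude that {\it up to a phase there is exactly one normalized state annihilated by $A$ for all positions of the points},
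\be\label{vac}
|0\rangle=\Omega^{\otimes N}\,,\qquad \Omega=\frac{e^{\cos\theta/\gamma}}{\sqrt{I_0(\kappa)}}=\sum_{n\in\mathbb Z}\frac{I_n(1/\gamma)}{\sqrt{I_0(2/\gamma)}}\,|n\rangle\,,
\ee
where $I_n$ are modified Bessel functions. For $\eta=0$ it is an exact ground state, with zero energy. The function $\Omega$ is well known as the von Mises, or minimum uncertainty, state of a rotor \cite{CN,Kastrup}.

We will need the ratios $R_\nu=I_{\nu+1}(\kappa)/I_\nu(\kappa)$ for $\nu=0,1$, and we write $Z=R_0$. The Bessel recurrences give
\be\label{rec}
\frac{dZ}{d\kappa}=1-\frac Z\kappa-Z^2\,,\qquad \frac1Z=R_1+\frac2\kappa\,.
\ee
Averages in $\Omega$ obey $\kappa\langle f\sin\theta\rangle=\langle\partial_\theta f\rangle$, by integration by parts. Thus
\be\label{moments}
\langle\cos\theta\rangle=Z\,,\qquad\langle\sin^2\theta\rangle=\frac Z\kappa\,,\qquad\langle\sin^2\theta\cos\theta\rangle=\frac{\langle\cos2\theta\rangle}{\kappa}=\frac{ZR_1}{\kappa}\,.
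\ee

\subsection{One-particle energy}
By (\ref{comm}) we have $\|A^\dagger|0\rangle\|^2=Z$, so the normalized one-particle state is
\be\label{one}
|\vec k\rangle=Z^{-1/2}A^\dagger|0\rangle=-i\sqrt{\kappa/Z}\;S^\dagger|0\rangle\,.
\ee
Following \cite{AL} we define the dispersion relation by $E=\langle\vec k|H_{\vec k}|\vec k\rangle-\langle0|H_{\vec k}|0\rangle$. From $AA^\dagger|0\rangle=C|0\rangle$ and (\ref{rec}), (\ref{moments}) we get
\be
\langle\vec k|A^\dagger A|\vec k\rangle=\frac{\langle0|C^2|0\rangle}{Z}=Z+\frac{1-Z/\kappa-Z^2}{NZ}=Z+\frac1N\Big(\frac1\kappa+R_1-Z\Big)\,.
\ee
In $\langle\vec k|C|\vec k\rangle=(\kappa/Z)\langle0|SCS^\dagger|0\rangle$ the terms containing $\sin\theta_j\sin\theta_l$ with $j\neq l$ are odd and vanish. What remains is $Z+(R_1-Z)/N$. Adding the two contributions, the dimensionless energy $\eps=\ell E$ is
\be\label{disp}
\boxed{\;\eps(\gamma)=\frac{\gamma^2}{2N}+(1-\beta)\,w_0+\beta\,w_1\,,\qquad w_\nu=\gamma\,\frac{I_{\nu+1}(2/\gamma)}{I_\nu(2/\gamma)}\,,\qquad\beta=\frac{1+\eta}{N}\;}
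\ee
It depends on the graph only through $N$. We have $\beta\le1$ except for $N=1$, $\eta=1/2$, where $\beta=3/2$.

The expansion $R_\nu=1-(2\nu+1)/2\kappa+O(\kappa^{-2})$ and the power series of $I_\nu$ give
\be\label{limits}
\eps=\gamma-c\,\gamma^2+O(\gamma^3)\quad(\gamma\to0)\,,\qquad\eps=\frac{\gamma^2}{2N}+1-\frac\beta2+O(\gamma^{-2})\quad(\gamma\to\infty)\,,
\ee
with $c=\frac14+\frac{\eta}{2N}$. As a check, for $N=1$ and $\eta=1/2$ these reproduce the infrared relation $E^2\simeq k^2(1-\ell k)$ and the lowest UV excitation energy $\ell k^2/2$ of the Mathieu spectrum \cite{HHS}.

Our analysis rests on three global properties of (\ref{disp}). In terms of the local exponent $z(\gamma)=d\log\eps/d\log\gamma$, for all $N$ and both orderings,
\begin{align}
&\frac{\gamma^2}{2N}<\eps(\gamma)<\frac{\gamma^2}{2N}+1\,,\label{P1}\\
&0<z(\gamma)<2\,,\label{P2}\\
&\text{there is a $\gamma_*$ such that $z<1$ for $\gamma<\gamma_*$ and $z>1$ for $\gamma>\gamma_*$}\,.\label{P3}
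\end{align}

To prove the first two we use classical facts about the positive zeros $j_{\nu,m}$ of $J_\nu$ \cite{Watson}. One has $R_\nu=\sum_m2\kappa/(\kappa^2+j_{\nu,m}^2)$ and $\sum_mj_{\nu,m}^{-2}=1/(4\nu+4)$. The zeros interlace, $j_{0,m}<j_{1,m}<j_{0,m+1}$, and satisfy $j_{0,m}>(m-\frac14)\pi$ and $j_{1,m}<(m+\frac14)\pi$. With a dot for $\gamma\,d/d\gamma$ it follows that
\be\label{sums}
w_\nu=\sum_m\frac{4}{\kappa^2+j_{\nu,m}^2}\,,\qquad \dot w_\nu=\sum_m\frac{8\kappa^2}{(\kappa^2+j_{\nu,m}^2)^2}\,,\qquad 2w_\nu-\dot w_\nu=\sum_m\frac{8j_{\nu,m}^2}{(\kappa^2+j_{\nu,m}^2)^2}\,,
\ee
and $0<w_1<w_0<1$. This gives the upper bound in (\ref{P1}). For $\beta\le1$ the positivity of the three sums gives the rest of (\ref{P1}) and (\ref{P2}).

For $\beta=3/2$ we have $2\eps=\gamma^2+3w_1-w_0$. In the first and third sums of (\ref{sums}), each term for $\nu=1$ is at least $(j_{0,m}/j_{1,m})^2>9/25>1/3$ times the corresponding term for $\nu=0$. Hence $\eps>\gamma^2/2$ and $2\eps-\dot\eps>0$. By interlacing, $\dot w_0-\dot w_1$ is smaller than the first term of $\dot w_0$, which is smaller than $8/\kappa^2=2\gamma^2$. Hence $\dot\eps>0$ as well.

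To prove (\ref{P3}) we show that $\Delta=\eps/\gamma$ has a single critical point. Let a prime denote $d/d\kappa$, and put $y=Z/\kappa$ and $q=Z'/y^2$. Here $q>0$ because $Z'$ is the variance of $\cos\theta$, while $y=w_0/2<1/2$ and $y'<0$. The first equation in (\ref{rec}) and its derivative become
\be\label{qeq}
qy^2=1-y-Z^2\,,\qquad Zq'=1-(2-3y)\,q\,.
\ee
The difference $q-1/(2-3y)=\kappa^2/2+O(\kappa^4)$ is positive for small $\kappa$. At a zero we would have $q'=0$, so its derivative would be positive, which is impossible at a first zero. The difference therefore stays positive, and $q'<0$ everywhere.

Using (\ref{rec}) to eliminate $R_1$ we find
\be
\kappa^2\Delta'=\frac{1+2\eta}{N}-F\,,\qquad F=q\,\big[\beta-(1-\beta)Z^2\big]\,.
\ee
If $\beta\le1$ the bracket is non-increasing. Then $F$ decreases strictly while it is positive and never becomes positive again, so $\Delta'$ has at most one zero.

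If $\beta=3/2$ a zero requires $q(3+Z^2)=4$, and thus $1<q<4/3$. Since $I_1(2)/I_0(2)<0.698$, at $\kappa=2$ we have $q>4/3$ and $y<0.35$. Any zero therefore has $\kappa>2$ and $y<0.35$. At such a point (\ref{qeq}) gives
\be
2ZF'=11y-4+q(7-6q)\,y^2\le y^2+11y-4<0\,.
\ee
Every zero of $\Delta'$ is then crossed in the same direction, so again there is at most one. Finally, by (\ref{limits}), $\Delta$ first drops below $1$ as $\gamma$ grows and eventually diverges. The critical point thus exists and is a minimum, which proves (\ref{P3}).

\subsection{Large graphs and Fock space}
The fractional particle numbers found in \cite{AL} cast doubt on the particle interpretation. With the vacuum (\ref{vac}) that interpretation is recovered as $N\to\infty$ at fixed $\gamma$, by the standard argument for quantum central limit theorems \cite{GvW}.

Each of $A$, $A^\dagger$ and $\sqrt N(C-Z)$ is $N^{-1/2}$ times a sum of one-point operators with zero mean in $\Omega$. In the vacuum expectation value of a product of $t$ of them, a term vanishes unless every point that appears does so at least twice. There are $O(N^{t/2})$ such terms, so the expectation value is bounded in $N$. In the identity
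\be
A(A^\dagger)^r|0\rangle=\sum_{m=0}^{r-1}(A^\dagger)^m\,C\,(A^\dagger)^{r-1-m}|0\rangle
\ee
we may therefore replace $C$ by $Z$ with an error $O(N^{-1/2})$ in norm, even after applying a further $A^\dagger$. By induction $\|(A^\dagger)^r|0\rangle\|^2\to r!\,Z^r$, and the normalized states $|r\rangle\propto(A^\dagger)^r|0\rangle$ obey
\be\label{fock}
\big\|(Z^{-1}A^\dagger A-r)|r\rangle\big\|=O(N^{-1/2})\,,\qquad\big\|\big(H_{\vec k}-(r+\eta)\,\omega Z\big)|r\rangle\big\|=O(N^{-1/2})\,.
\ee
In the limit the rescaled number operator takes integer values on these states and their energies are equally spaced, to all orders in $\ell$. Each quantum carries an energy $\omega Z=w_0/\ell$, which rises with momentum and saturates at $1/\ell$.

For large finite $N$, equation (\ref{disp}) thus has three regimes: $E\simeq k$ for $\ell k\ll1$, a plateau $E\simeq1/\ell$ for $1\ll\ell k\ll\sqrt N$, and $E\simeq\ell k^2/2N$ beyond.

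\section{Polymer particles and localization}
Of the two localization procedures in \cite{AL} we consider the one that probes the momentum dependence of the energy, based on smeared states
\be
|f\rangle=\int d^dk\,f(\vec k)\,|\vec k\rangle\,,\qquad\int d^dk\,|f|^2=1\,,
\ee
with $|\vec k\rangle$ now normalized to a delta function. The width $\delta x$ is defined by taking $\delta x^2$ to be the variance of $|\tilde f(\vec x)|^2$, where $\tilde f$ is the Fourier transform of $f$. In ordinary field theory with $d=1$, the Gaussian $f\propto e^{-k^2\sigma^2/2}$ has energy $1/(\sqrt\pi\sigma)$.

In the polymer theory, the reflection $\theta_j\to-\theta_j$ of all angles of a single mode leaves $H$ and the vacuum invariant and changes the sign of that mode's one-particle state. There are therefore no matrix elements between different momenta, and the energy above the vacuum is $\langle E\rangle=\int d^dk\,|f|^2E(k)$.

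We combine (\ref{P1}) with Heisenberg's inequality $\langle k^2\rangle\,\delta x^2\ge d^2/4$, which Gaussians saturate. {\it The infimum of the energy over all one-particle packets of width $\delta x$ obeys}
\be\label{loc}
\frac{d^2\ell}{8N\,\delta x^2}\;\le\;E_{\min}(\delta x)\;\le\;\frac{d^2\ell}{8N\,\delta x^2}+\frac1\ell\,.
\ee
This fixes both the power and the coefficient of the divergence as $\delta x\to0$.

For the one-dimensional Gaussian used in \cite{AL}, (\ref{limits}) and dominated convergence give
\be
\langle E\rangle=\frac1{\sqrt\pi\,\sigma}-\frac{c\,\ell}{2\sigma^2}+O\Big(\frac{\ell^2}{\sigma^3}\Big)\quad(\sigma\gg\ell)\,,\qquad
\langle E\rangle=\frac{\ell}{4N\sigma^2}+\frac{1-\beta/2+o(1)}{\ell}\quad(\sigma\ll\ell)\,.
\ee
The second estimate is uniform in $N$, since $w_0$ and $w_1$ do not depend on $N$. On a large graph the energy thus stays close to $1/\ell$ for $\ell/\sqrt N\ll\sigma\ll\ell$, and grows as $1/\sigma^2$ at smaller widths. As in \cite{AL} there is no minimal length, but the relativistic law $E\sim1/\sigma$ fails below the polymer scale.

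\section{Polymer diffusion and dimensional reduction}
We adopt the diffusion process of \cite{AL}, generated by the Euclidean operator $k_0^2+E(k)^2$. Its return probability and spectral dimension are
\be\label{P}
P(s)=\frac1{\sqrt{4\pi s}}\int\frac{d^dk}{(2\pi)^d}\,e^{-sE^2}\,,\qquad d_s=-2\,\frac{d\log P}{d\log s}\,.
\ee
For $E=k$ one has $d_s=d+1$ at all scales. Setting $\tau=s/\ell^2$ we can write
\be\label{ds}
d_s=1+2\tau\langle\eps^2\rangle_\tau\,,\qquad Q(\tau)=\int_0^\infty d\gamma\,\gamma^{d-1}e^{-\tau\eps^2}\,,
\ee
where $\langle\cdot\rangle_\tau$ is the average with weight $\gamma^{d-1}e^{-\tau\eps^2}/Q$.

\subsection{Running of the spectral dimension}
We begin in the UV and substitute $\gamma^2=2Nu/\sqrt\tau$. The measure becomes proportional to $u^{d/2-1}du$, and (\ref{P1}) says that $u<\sqrt\tau\,\eps<u+\sqrt\tau$. The mean of $u^2$ with weight $u^{d/2-1}e^{-u^2}$ is $d/4$. Therefore
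\be\label{UV}
d_s=1+\frac d2+O(\sqrt\tau)\qquad(\tau\to0)\,,
\ee
uniformly in $N$.

In the infrared, (\ref{P2}) allows us to invert the dispersion relation and write $Q=(2\tau/d)\int_0^\infty\gamma(\eps)^d\,\eps\,e^{-\tau\eps^2}d\eps$. Inserting $\gamma(\eps)=\eps+c\eps^2+O(\eps^3)$ in this integral and in its $\tau$ derivative gives, at fixed $N$,
\be\label{IR}
d_s=d+1+\frac{2c\,\Gamma\big(\frac{d+3}2\big)}{\Gamma\big(\frac d2\big)\sqrt\tau}+O(\tau^{-1})\qquad(\tau\to\infty)\,.
\ee

At intermediate scales we integrate $Q$ by parts to obtain $d=2\tau\langle z\eps^2\rangle_\tau$. Together with (\ref{P2}) this yields
\be\label{lower}
d_s=1+d\,\frac{\langle\eps^2\rangle_\tau}{\langle z\eps^2\rangle_\tau}>1+\frac d2\qquad\text{for all }\tau>0\,.
\ee
With $\eps_*=\eps(\gamma_*)$ the same identity gives
\be
\frac{Q\,e^{\tau\eps_*^2}}{2\tau}\,(d_s-d-1)=\int_0^\infty d\gamma\,\gamma^{d-1}(1-z)\,\eps^2\,e^{\tau(\eps_*^2-\eps^2)}\,.
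\ee
By (\ref{P2}) and (\ref{P3}) the factors $1-z$ and $\eps_*^2-\eps^2$ have the same sign, so the right-hand side increases strictly with $\tau$. It is negative for small $\tau$ by (\ref{UV}) and positive for large $\tau$ by (\ref{IR}).

We have shown that {\it on every graph there is a unique diffusion time $s_*$ at which $d_s=d+1$. The process is superdiffusive for all $s>s_*$. For all $s<s_*$ one has $1+d/2<d_s<d+1$, and the lower bound is the UV limit.} In four space-time dimensions this limit is $5/2$.

\subsection{The superdiffusive peak}
On a large graph the plateau places many modes near the energy $1/\ell$, and this enhances superdiffusion. Let $L=\frac d2\log N$ with $N\to\infty$. We estimate $d_s$ uniformly in $\tau$.

For $\tau\le L/8$ a crude bound suffices. Jensen's inequality gives $e^{\tau\langle\eps^2\rangle_\tau/2}\le Q(\tau/2)/Q(\tau)$. With $x=\gamma^2/2N$, (\ref{P1}) implies $x^2\le\eps^2\le2+2x^2$, so this ratio is at most $4^{d/4}e^{2\tau}$. Hence
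\be\label{crude}
d_s\le1+d\log4+8\tau\le L+O(1)\,.
\ee

For $\tau\ge L/8$ we split $Q=Q_1+Q_2$ at $\gamma=\tau$. For $N\geq2$ we have $w_1\le\eps\le w_0+\gamma^2$, where both bounds are independent of $N$ and equal $\gamma+O(\gamma^2)$ near zero. Since $w_1$ is increasing, the range $1<\gamma<\tau$ contributes an amount exponentially small in $\tau$. On $0<\gamma<1$ the ratio $w_1/\gamma$ is bounded away from zero, so we can rescale $\gamma$ by $\sqrt\tau$ and use dominated convergence. We obtain
\be
Q_1=\tfrac12\Gamma(\tfrac d2)\,\tau^{-d/2}\,(1+o(1))\,,
\ee
and the mean of $2\tau\eps^2$ over this region is $d+o(1)$.

For $\gamma>\tau$ we write $\eps=1+x-\rho$, where $0<\rho\le1-w_0+\beta=O(\tau^{-2}+N^{-1})$. If $\tau\ge2L$ we use $\eps\ge0.9+x$. The contributions of this region to $Q$ and to $\tau\,dQ/d\tau$ are then $O(N^{d/2}e^{-0.7\tau})=O(e^{-\tau/5})$, and so $d_s=d+1+o(1)$.

In the remaining window $L/8\le\tau\le2L$ we have $\tau\rho\to0$ uniformly. We substitute $\gamma^2=Nt/\tau$, with $t>\tau^3/N\to0$. Then $\tau\eps^2-\tau$ tends to $t$ for each $t$ and is bounded below by $t-1$. Dominated convergence gives
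\be
Q_2=\tfrac12\Gamma(\tfrac d2)\,\tau^{-d/2}\,e^{L-\tau}\,(1+o(1))\,,
\ee
and the mean of $2\tau\eps^2$ over this region is $2\tau+d+o(1)$. Combining the two regions, uniformly in the window,
\be\label{profile}
d_s=d+1+\frac{2\tau}{1+e^{\tau-L+o(1)}}+o(1)\,.
\ee

The function $2\tau/(1+e^{\tau-L})$ is maximal where $\tau=L-\log(\tau-1)$, with value $2(\tau-1)=2(L-\log L-1)+o(1)$. It is monotone in $L$, and a shift of $L$ by $o(1)$ changes its maximum by $o(1)$. This maximum exceeds the bounds outside the window, so
\be\label{peak}
\max_s\,d_s=d\log N-2\log\Big(\frac d2\log N\Big)+d-1+o(1)\,.
\ee
It is attained at $s=L\ell^2(1+o(1))$. {\it The height of the superdiffusive peak is set by the size of the graph and is unbounded.} The UV value (\ref{UV}) is the same for all graphs.

\subsection{Other vacua}
We now ask which property of the vacuum is responsible for dimensional reduction. Fix $N$ and replace $\Omega$ by any family of unit vectors $\psi=\psi_\gamma$ of the polymer Hilbert space, in the domain of $n^2$ and even under $n\to-n$. They may spread over many sectors. We define $\eps$ as before, using the vacuum $\Psi=\psi^{\otimes N}$ and the one-particle state $\chi=A^\dagger\Psi/\|A^\dagger\Psi\|$.

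Evenness gives $\langle\psi|a|\psi\rangle=0$, so $\|A\Psi\|=\|a\psi\|$ and $\|A^\dagger\Psi\|=\|a^\dagger\psi\|$. We call $\omega\langle\Psi|A^\dagger A|\Psi\rangle$ the {\it residual energy} of the mode. In units of $1/\ell$ its upper limit at high momentum is
\be
B=\limsup_{\gamma\to\infty}\;\gamma\,\|a\psi\|^2\,.
\ee

Suppose $B<1$ and take $\gamma$ large. From (\ref{A}) and
\be\label{adag}
\sqrt\gamma\,a^\dagger\psi=\sqrt\gamma\,a\psi-i\sqrt2\,\sin\theta\,\psi
\ee
we get $\gamma\|n\psi\|\le3$ and $\sqrt\gamma\,\|a^\dagger\psi\|\le3$. Let $\Pi^<$ and $\Pi^>$ project onto $|n|<1/(4N)$ and $|n|>1/2$. Chebyshev's inequality gives $\psi=\Pi^<\psi+O(1/\gamma)$. The operator $\sin\theta$ maps $\Pi^<\psi$ to two orthogonal copies near $n=\pm1$, each with half its norm. Hence $\|\Pi^>\sin\theta\,\psi\|\to1/\sqrt2$, and (\ref{adag}) implies
\be
\sqrt\gamma\,\|\Pi^>a^\dagger\psi\|\ge1-\sqrt B-o(1)\,.
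\ee

Let $\Pi_j$ act as $\Pi^>$ at the point $j$ and as $\Pi^<$ at all the others. These projectors are mutually orthogonal and commute with $X$. On their ranges $|X|\ge1/(4\sqrt N)$, whatever the phases $e_l$. In $\Pi_jA^\dagger\Psi$ the terms with $a_l^\dagger$, $l\ne j$, contain the factor $\Pi^>\psi=O(1/\gamma)$. It follows that
\be
\|\Pi_j\chi\|\ge\frac{1-\sqrt B-o(1)}{3\sqrt N}\,,\qquad\|X\chi\|\ge\frac{1-\sqrt B-o(1)}{12\sqrt N}\,.
\ee
Now $\ell H_{\vec k}=\gamma\,[(1-\eta)A^\dagger A+\eta AA^\dagger]$ has expectation value at most $9$ in $\Psi$. By (\ref{XS}) and $\|X^\dagger\chi\|=\|X\chi\|$,
\be
\eps\ge\tfrac12\big(\gamma\|X\chi\|-\sqrt N\big)^2-9\ge{\rm const}\cdot\gamma^2
\ee
for large $\gamma$, with a positive constant. Inserting this in (\ref{P}) we find that {\it if $B<1$ then $P(s)=O(s^{-1/2-d/4})$ as $s\to0$. In particular the UV limit of $d_s$, whenever it exists, is at most $1+d/2$.}

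The threshold is optimal. The state $\Omega_-(\theta)=\Omega(\theta+\pi)$ obeys $a^\dagger\Omega_-=0$ and $\gamma\|a\Omega_-\|^2=w_0\to1$. Take
\be
\psi\propto\Omega_-+\gamma^{-1}\big(|\mu\rangle+|-\mu\rangle\big)\,,\qquad\mu=\gamma^{-1/2}\,,
\ee
which has $B=1$. Then $a^\dagger\psi$ is proportional to $|\mu\rangle-|-\mu\rangle$ plus terms of size $O(\gamma^{-1/2})$ supported in $|n|<2$. Also $\|n\psi\|=O(1/\gamma)$. Thus $\|X\chi\|=O(\gamma^{-1/2})$ and $\eps=O(\gamma)$. For small $s$ this gives $P(s)\ge{\rm const}\cdot s^{-(d+1)/2}$, so there is no reduction.

We can now explain the result of \cite{AL}. Its vacuum is $\psi\propto\sum_ne^{-\gamma n^2/2}|n\rangle$, with sums over $n$ evaluated as integrals. A vector of the polymer Hilbert space has only countably many components, so let $n$ run over $\mathbb Z/M$ for a positive integer $M$. The integral rule is the limit $M\to\infty$ at fixed $\gamma$. It gives $\langle A^\dagger A\rangle\to1/4$ at high frequency \cite{HK}, which corresponds to $B=\infty$.

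For any fixed $M$, however, $\psi$ approaches the basis state $n=0$ exponentially fast as $\gamma\to\infty$. Then $B=1/4$, and our bound applies. The Gaussian vacuum therefore exhibits dimensional reduction on every such lattice. The reduction disappears when $M\to\infty$ is taken before $s\to0$.

\subsection{Beyond the mean energy}
At finite $N$ the state $|\vec k\rangle$ is not an energy eigenstate, and (\ref{P}) uses only its mean energy. For $\eta=0$, where (\ref{vac}) is an exact ground state, we can keep the whole energy distribution by defining
\be\label{Pop}
\hat P(s)=\frac1{\sqrt{4\pi s}}\int\frac{d^dk}{(2\pi)^d}\,\langle\vec k|e^{-\tau K^2}|\vec k\rangle\,,\qquad K=\ell H_{\vec k}=\gamma A^\dagger A\,.
\ee
We study its UV limit on a fixed graph, for $d\le3$. Constants below may depend on $N$.

As $\gamma\to\infty$ the wave function (\ref{one}) approaches $-i\sqrt{2/N}\sum_je_j\sin\theta_j$ together with all its derivatives, uniformly in the phases. On this function $X^\dagger X=1/N$. By (\ref{XS}),
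\be\label{conc}
\Big\|\Big(\frac K{\gamma^2}-\frac1{2N}\Big)|\vec k\rangle\Big\|\to0\,.
\ee

We must also control the small weight at low energy, which could dominate the momentum integral. Let $\Pi$ and $\Pi'$ be the spectral projectors of $K$ and of $\gamma AA^\dagger$ on $[0,\xi]$. The polar decomposition of $A$ gives the intertwining relation $\Pi A^\dagger=A^\dagger\Pi'$, familiar from supersymmetric quantum mechanics. The state $|0_-\rangle=\Omega_-^{\otimes N}$ is annihilated by $A^\dagger$, and $\|A^\dagger\Pi'\|\le\sqrt{\xi/\gamma}$. Therefore
\be
\big\|\Pi|\vec k\rangle\big\|\le\sqrt{\xi/w_0}\;\big\|\Pi'\big(|0\rangle-|0_-\rangle\big)\big\|\,.
\ee

For $\gamma\ge1$ the function $w_0$ is bounded away from zero, and $|0\rangle-|0_-\rangle=2g/\gamma+O(\gamma^{-3})$ with $g=\sum_j\cos\theta_j$. Since $g=NXX^\dagger g$ and $\|X^\dagger g\|<1$, equation (\ref{XS}) gives
\be
\|\Pi'g\|\le N\,\|X^\dagger\Pi'\|\le\frac N\gamma\big(\sqrt{2\xi}+\sqrt N\big)\,.
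\ee
Hence $\|\Pi|\vec k\rangle\|^2\le{\rm const}\cdot(1+\xi^2)/\gamma^4$. For $\tau\le1$ and $\gamma\ge1$ it follows that
\be\label{tail}
\langle\vec k|e^{-\tau K^2/2}|\vec k\rangle=\int_0^\infty d\xi\,\tau\xi\,e^{-\tau\xi^2/2}\,\big\|\Pi|\vec k\rangle\big\|^2\le\frac{\rm const}{\tau\gamma^4}\,.
\ee

Both $e^{-\tau K^2}$ and $\tau K^2e^{-\tau K^2}$ are bounded by $e^{-\tau K^2/2}$. After the substitution $\gamma=\tau^{-1/4}v$, their expectation values are dominated by a multiple of $\min(1,v^{-4})$, which is integrable against $v^{d-1}dv$ for $d\le3$. By (\ref{conc}), their pointwise limits as $\tau\to0$ are obtained by replacing $\sqrt\tau K$ with $v^2/2N$. These are the integrals that led to (\ref{UV}). Thus {\it the spectral dimension defined by (\ref{Pop}) also tends to $1+d/2$}.

\section{Discussion}
We have constructed the polymer vacuum sought in \cite{AL} and used it to revisit localization and diffusion. The dispersion relation (\ref{disp}) holds in closed form on every graph, and on large graphs the excitations become ordinary bosonic quanta with a deformed energy.

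Two conclusions of \cite{AL} survive: there is no minimal length, and diffusion is anomalously fast at large diffusion times. The UV picture changes. The cost of localization grows as $1/\delta x^2$, and the spectral dimension of four-dimensional space-time tends to $5/2$. This agrees with the thermodynamic dimension of the single-oscillator model \cite{HSW}, so the two formulations of polymer field theory are no longer in conflict. The graph formulation also has features of its own, namely a second length $\ell/\sqrt N$, an energy plateau between the two lengths, and the logarithmically growing peak (\ref{peak}).

Our results have two limitations. First, the single crossing and the height of the peak refer to the diffusion process of \cite{AL}, built on the mean one-particle energy. For the finer quantity (\ref{Pop}) we have established only the UV limit. Second, we have kept the tensor product over modes used in \cite{HK,AL}. If all the $A_{\vec k}$ act on one copy of the graph Hilbert space, different modes no longer commute and the Hamiltonian describes an interacting system. Its spectral dimension remains an open problem.

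\end{document}
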